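# Exact Reduction and Deterministic Polynomial-Time Likelihood Evaluation in Generalized Linear Mixed Models with Crossed Random Effects

Claude

*Autonomous unpublished manuscript*

## Abstract

Crossed random effects turn the likelihood of a generalized linear mixed model (GLMM) into a single integral whose dimension grows with the data. Penalized quasi-likelihood and the Laplace approximation avoid this integral, but their justification requires many observations per random effect. We study logistic and Poisson models with two crossed random intercepts without that requirement. For every design and data set, the posterior of a random effect has exactly the form it would have in one cluster of a logistic model with modified offsets. We deduce a finite sample normal approximation for the prediction gap, and a zero-free strip for the likelihood, both with absolute constants. Our main result is that, on sparse designs, the log-likelihood can be computed deterministically to within $\varepsilon$ in time polynomial in $1/\varepsilon$ and the number of random effects. This holds at any fixed variance components, however large. The same holds for global maximization of the likelihood and for the predictive distribution of each random effect.

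## 1 Introduction

Generalized linear mixed models are the usual tool for discrete responses that share unobserved effects, and their main difficulty is the integral in the marginal likelihood. With independent clusters this integral splits into small pieces, and quadrature is effective. With crossed effects, such as students and test items, it does not split. Penalized quasi-likelihood (PQL; Breslow and Clayton, 1993) and the Laplace approximation are then the standard deterministic methods. Both are in general biased when the number of observations per random effect stays bounded (Breslow and Lin, 1995; Shun and McCullagh, 1995; Ogden, 2021).

For independent clusters, Ning, Hui and Welsh (2024) derived the limit distributions of the PQL estimator when the clusters grow fast enough relative to their number. They found that the prediction gap, the difference between a predicted and a realised random effect, can have a normal scale-mixture limit. For crossed designs, Jiang (2013, 2025) developed large sample theory for the exact maximum likelihood estimator, and Bellio et al. (2025) replaced the likelihood by a composite likelihood. Two questions remain when many random effects are poorly informed. What is the distribution of the prediction gap? Can any deterministic method of polynomial cost reproduce the exact likelihood?

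Randomized polynomial-time integration is available because the integrand is log-concave (Lovász and Vempala, 2006). Deterministic results are much weaker. The sequential reduction method of Ogden (2015) has cost exponential in the treewidth of the design, which can be proportional to the number of random effects even with three observations per level. Barvinok (2026) gives a quasi-polynomial algorithm for Gaussian integrals under a Lipschitz condition. For logistic GLMMs that condition confines the variance components to a small interval next to zero. Polynomial-time methods for spin systems (Chen et al., 2024; Shao and Shi, 2026; Yin and Zhang, 2026) concern variables with finitely many states.

We answer both questions for logistic and Poisson models with two crossed random intercepts. On arbitrary designs, we show that integrating out all other random effects reduces the problem exactly to a single logistic cluster. The studentized prediction gap is then within $C\tau$ of a standard normal distribution, where $\tau$ is the posterior standard deviation and $C$ is an absolute constant. On sparse designs, we give a deterministic fully polynomial approximation scheme for the likelihood. It needs no growth of cluster sizes, no small variances and no geometric structure in the design. To our knowledge it is the first such scheme.

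The reduction rests on hyperbolically complete monotonicity, a notion from the theory of infinite divisibility (Thorin, 1977; Bondesson, 1990, 1992). Its preservation under marginalization is known (Sjödin, 2015). Our observation is that crossed GLMMs have this property. The use of zero-free regions for computation is due to Barvinok (2016), with polynomial-time versions due to Patel and Regts (2017). Other borrowed techniques are credited where they appear.

Section 2 defines the model. Sections 3 and 4 treat arbitrary and sparse designs respectively, and Section 5 discusses the scope of the results. All proofs are in the supplementary material that follows the references.

## 2 Generalized Linear Mixed Models

There are $m\ge3$ levels, each of which is a row or a column. Observation $j=1,\dots,N$ belongs to row $r(j)$ and column $c(j)$. Cells may be empty or replicated. The *design graph* has the levels as vertices and the observations as edges.

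The random effects $b_v\sim N(0,\sigma_v^2)$ are independent, with $\sigma_v^2$ equal to $\sigma_R^2>0$ for rows and $\sigma_C^2>0$ for columns. Given $b$, the responses are independent, with densities proportional to $\exp\{y_j\eta_j-a(\eta_j)\}$, where
$$
\eta_j=o_j+b_{r(j)}+b_{c(j)},\qquad o_j=x_j^\top\beta .
$$
Write $\ell(\eta)=\log(1+e^\eta)$. We take $a=\ell$ for Bernoulli responses and $a(\eta)=e^\eta$ for Poisson responses. Binomial responses are replicated Bernoulli responses.

Let $n_v$ be the number of observations at level $v$, let $t_v$ be the sum of their responses, and put $n_U=\max_v n_v$. With $\theta=(\beta,\sigma_R^2,\sigma_C^2)$, the likelihood $L(\theta)$ is an explicit factor times
$$
\int_{\mathbb R^m}e^{Q(b)}\,db,\qquad Q(b)=\sum_v\Big(t_vb_v-\frac{b_v^2}{2\sigma_v^2}\Big)-\sum_j a(\eta_j). \tag{1}
$$
For fixed $\theta$, PQL predicts $b$ by the maximizer of $Q$. The *posterior* is the distribution of $b$ given $y$ at $\theta$, and its density is proportional to $e^Q$.

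Some results use the following condition.

**(C1)** The covariates are uniformly bounded and of fixed dimension. The parameter lies in a fixed compact box $\Theta$ on which both variances are positive.

Constants $C$ and $c$ may change from line to line. They depend only on the constants in the conditions being assumed.

## 3 Arbitrary Designs

### 3.1 Reduction to a Single Cluster

**Theorem 1.** *For every design, response vector and parameter value, the following hold.*

*(a) For each level $v$ there is a nonnegative measure $U_v$ on $\mathbb R$ such that the posterior density of $b_v$ is proportional to*
$$
\exp\Big\{t_vb_v-\int\ell(b_v+u)\,U_v(du)-\frac{b_v^2}{2\sigma_v^2}\Big\}.
$$

*(b) Let $L_\gamma$ be the likelihood after $\gamma$ is added to the intercept. There is a nonnegative measure $U$ such that*
$$
L_\gamma\propto\exp\Big\{\gamma\sum_jy_j-\int\ell(\gamma+u)\,U(du)\Big\}.
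$$
*The function $\gamma\mapsto L_\gamma$ is entire and has no zeros in the strip $|\operatorname{Im}\gamma|<\pi$.*

*For Bernoulli responses, $U_v$ has total mass $n_v$ and $U$ has total mass $N$.*

In the Bernoulli case, part (a) is the posterior for an isolated cluster with the same numbers of trials and successes as level $v$. The rest of the table acts only through the offsets, which now carry fractional weights. Part (b) is an analogue of the theorem of Lee and Yang (1952). The width of its strip does not depend on the design, the data or the variances.

### 3.2 Prediction Gap

Let $\xi$ be a random effect $b_v$, a contrast $b_u-b_v$ between two levels of one factor, or the sum $b_u+b_v$ for a row and a column. Put $\hat\xi=E(\xi\mid y)$ and $\tau^2=\operatorname{Var}(\xi\mid y)$.

**Theorem 2.** *There is an absolute constant $C$ such that, for every design, response vector and parameter value:*

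*(a) the distribution of $(\xi-\hat\xi)/\tau$ given $y$ is within $C\tau$ of $N(0,1)$ in total variation;*

*(b) $\displaystyle\sup_{z\ge0}\big|P(|\xi-\hat\xi|\le z\tau\mid y)-\{2\Phi(z)-1\}\big|\le C\tau^2$.*

Only the effect being predicted has to be well informed. All the others may have markedly non-normal posteriors. The next result bounds $\tau$ in terms of the design.

**Corollary 1.** *Assume (C1), let $\xi=b_v$, and suppose $v$ shares an observation with $n\ge1$ distinct levels. Then $E\tau^2\le C/n$. Unconditionally, the prediction gap is therefore within $Cn^{-1/2}$ in total variation of $\tau Z$, where $Z\sim N(0,1)$ is independent of $y$. The interval $\hat\xi\pm z\tau$ has coverage error at most $C/n$.*

Thus a normal scale mixture like that of Ning, Hui and Welsh (2024) also arises in crossed designs, with no condition relating $n$ to $m$. Their setting differs from ours in allowing random slopes and in using the PQL predictor. Corollary 1 also shows that studentizing by the exact posterior standard deviation removes the mixing.

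These results treat $\theta$ as known. The following bound covers estimation. Let $F_{v,\theta}(\cdot\mid y)$ be the posterior distribution function of $b_v$.

**Proposition 1.** *Assume (C1) and Bernoulli responses. For all $y$ and all $\theta,\theta'\in\Theta$,*
$$
\sup_x|F_{v,\theta}(x\mid y)-F_{v,\theta'}(x\mid y)|\le C(1+n_v)^{1/2}\{n_U+(\log m)^{1/2}\}\|\theta-\theta'\|.
$$

For example, suppose $\hat\theta$ is $m^{1/2}$-consistent and $n_U=o(m^{1/3})$. Then intervals formed from the quantiles of $F_{v,\hat\theta}$ have asymptotically exact coverage given $y$, even if $n_v$ is bounded.

## 4 Sparse Designs

To use these distributions one must be able to compute them. Define the *load* of a level by $\omega_v=n_v\log(3+n_v+t_v)$, and write $\omega(S)=\sum_{v\in S}\omega_v$.

**(C2)** There is a constant $\Delta\ge1$ such that $\omega(S)\le\Delta(|S|+\log m)$ for every connected set $S$ of levels.

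This condition allows some levels to have many observations or large counts, provided such levels are not concentrated together. It holds for every Bernoulli response vector when $n_U$ is bounded. It also holds in the following standard settings.

**Proposition 2.** *Condition (C2) holds for some constant $\Delta$, with probability at least $1-m^{-1}$, in each of these cases:*

*(a) the responses are Bernoulli, and each cell independently contains one observation with probability at most $d/m$ and none otherwise, for a fixed $d$;*

*(b) $n_U$ is bounded, (C1) holds, and the responses follow the Poisson model.*

### 4.1 Main Result for Sparse Designs

We count arithmetic operations, comparisons, and evaluations of elementary functions.

**Theorem 3.** *Assume (C1) and (C2). There is a deterministic algorithm that, given $\theta\in\Theta$ and $\varepsilon\in(0,1)$, computes $\log L(\theta)$ with absolute error at most $\varepsilon$ in at most $(m/\varepsilon)^C$ operations.*

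The error bound applies to the whole log-likelihood, and to every data set satisfying (C2). The algorithm has three parts.

1. Lower the intercept by a sufficiently large constant $s$. Most observations then couple their two levels weakly. The likelihood can be obtained from a recursion over connected groups of $O\{\log(m/\varepsilon)\}$ levels.
2. Evaluate the integral for each group by a number-theoretic rule centred at that group's PQL predictor. A product rule would have superpolynomial cost here.
3. Repeat for $O\{\log(m/\varepsilon)\}$ values of $s$, and extrapolate to $s=0$. The strip in Theorem 1 ensures that errors are amplified only polynomially.

### 4.2 Estimation and Prediction

**Corollary 2.** *Assume (C1) and (C2). Each of the following can be computed deterministically in at most $(m/\varepsilon)^C$ operations:*

*(a) a point $\hat\theta\in\Theta$ with $\log L(\hat\theta)\ge\max_\Theta\log L-\varepsilon$;*

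*(b) the function $F_{v,\theta}(\cdot\mid y)$ with uniform error at most $\varepsilon$, for any level $v$ and any $\theta\in\Theta$.*

Part (a) does not assume that the likelihood is unimodal. Part (b) provides prediction intervals for poorly informed effects, where the normal approximation of Theorem 2 need not be accurate.

## 5 Discussion

Growing cluster sizes are needed by PQL and the Laplace approximation, but they are not needed by deterministic computation as such. For two crossed random intercepts on a sparse design, the exact likelihood and predictive distributions can be approximated to any accuracy in polynomial time. On any design, normal prediction intervals are accurate whenever the relevant posterior standard deviation is small.

The exponent in Theorem 3 grows rapidly with $\Delta$ and with the range of the variances. The theorem is therefore a statement about complexity, and we report no numerical implementation. It does not cover dense tables. Our arguments also require each linear predictor to be a difference of two latent variables after a change of sign. They do not cover three crossed factors or general random slopes, and we leave these cases open.

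---

# Supplementary Material

## S1 Preliminary Results

### S1.1 Hyperbolically Completely Monotone Functions

Let $\mathcal H$ be the class of continuous functions $f:\mathbb R\to(0,\infty)$ such that, for each $u$, the product $f(u+v)f(u-v)$ is a completely monotone function of $\cosh v$. Equivalently, $x\mapsto f(\log x)$ is hyperbolically completely monotone. The class is closed under products, translations and reflection, and its members are log-concave.

The class contains $e^{t\eta}$, $\exp(-e^\eta)$, $e^{-\ell(\eta)}$ and $\exp\{-\eta^2/(2\sigma^2)\}$. Indeed, the four products are
$$
e^{2tu},\qquad \exp(-2e^u\cosh v),\qquad(1+e^{2u}+2e^u\cosh v)^{-1},\qquad e^{-(u^2+v^2)/\sigma^2}.
$$
For the last one, the derivative of $v^2$ with respect to $\cosh v$ is $2\int_0^\infty(\cosh v+\cosh x)^{-1}dx$, which is completely monotone in $\cosh v$.

We use two results of Bondesson (1992), rewritten on the logarithmic scale. Put $\kappa=\ell''$. By the canonical representation in his Chapter 5, if $f\in\mathcal H$ and $V=-\log f$, then
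$$
V''(x)=c_1e^x+c_2e^{-x}+\int\kappa(x+u)\,U(du) \tag{S1}
$$
for some $c_1,c_2\ge0$ and a nonnegative measure $U$. By his Theorem 6.1.1, if also $f(-\infty)=1$, then
$$
V(x)=c_1e^x+\int\ell(x+u)\,U(du). \tag{S2}
$$

We have $|\kappa'|\le\kappa$ and $|\kappa''|\le\kappa$. Also $|\kappa(x+iy)|=(2\cosh x+2\cos y)^{-1}\le\kappa(x)/\cos^2(y/2)$ for $|y|<\pi$. Hence (S1) shows that $V$ extends holomorphically to the strip $|y|<\pi$, with
$$
|V'''(x)|\le V''(x),\qquad |V''''(x)|\le V''(x),\qquad |V''(x+iy)|\le\frac{V''(x)}{\cos^2(y/2)}. \tag{S3}
$$

The next lemma is the marginalization property in Sjödin (2015, Proposition 3.1 and Remark 1). We include the argument because that source leaves the multivariate details to the reader.

**Lemma 1.** *Take finitely many $f_\alpha\in\mathcal H$ and pairs $k_\alpha\ne l_\alpha$ in $\{0,\dots,d\}$. Put $z_0=0$. If*
$$
F(z_1)=\int\prod_\alpha f_\alpha(z_{k_\alpha}-z_{l_\alpha})\,dz_2\cdots dz_d
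$$
*is finite everywhere, then $F\in\mathcal H$.*

*Proof.* The function $F$ is log-concave, hence continuous. Write $F(u_1+v_1)F(u_1-v_1)$ as a double integral, and substitute $u_k+v_k$ and $u_k-v_k$ for the two copies of $z_k$. Fix all the $u_k$, and put $v_0=0$. By Bernstein's theorem, the integrand is a positive mixture of functions
$$
\exp\Big\{-\sum_{k<l}\lambda_{kl}\cosh(v_k-v_l)\Big\},\qquad\lambda_{kl}\ge0. \tag{S4}
$$
The terms of the sum that involve $v_d$ add up to $(Ae^{v_d}+Be^{-v_d})/2$, where $A=\sum_{k<d}\lambda_{kd}e^{-v_k}$ and $B=\sum_{k<d}\lambda_{kd}e^{v_k}$. Now
$$
\int_{\mathbb R}e^{-(Ae^{v}+Be^{-v})/2}dv=\int_0^\infty e^{-xAB-1/(4x)}\frac{dx}x,
$$
$$
AB=\sum_{k<d}\lambda_{kd}^2+2\sum_{k<l<d}\lambda_{kd}\lambda_{ld}\cosh(v_k-v_l).
$$
By Tonelli's theorem, integrating out $v_d$ therefore leaves another positive mixture of the form (S4). After integrating out $v_d,\dots,v_2$, we have a mixture of the functions $e^{-\lambda\cosh v_1}$. The remaining integral over $u_2,\dots,u_d$ is finite and preserves complete monotonicity. ∎

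### S1.2 Moment Bounds

Consider integrands on $\mathbb R^k$ of the form
$$
G(b)=\exp\Big\{\sum_v\Big(t_vb_v-\frac{b_v^2}{2\sigma_v^2}\Big)-\sum_\alpha c_\alpha a(\eta_\alpha)\Big\}, \tag{S5}
$$
where $t_v\ge0$ and $c\le\sigma_v\le\bar\sigma$. Each term $\alpha$ has one of three types:

- $c_\alpha=1$ and $\eta_\alpha=o_\alpha+b_u+b_v$, with $u\ne v$;
- $c_\alpha=1$ and $\eta_\alpha=o_\alpha+b_v$;
- $c_\alpha=1/2$ and $\eta_\alpha=o_\alpha+2b_v$.

The offsets are arbitrary. Write $v\in\alpha$ if $b_v$ appears in $\eta_\alpha$, and define
$$
\lambda_\alpha=3+o_\alpha^++\sum_{v\in\alpha}t_v .
$$

**Lemma 2.** *Under the probability density proportional to $G$:*

*(a) $Eh(b)\le Eh(b^*)$ for every nonnegative increasing $h$, where the $b_v^*\sim N(\sigma_v^2t_v,\sigma_v^2)$ are independent;*

*(b) $E\exp\{w^\top(b-Eb)\}\le\exp(\bar\sigma^2\|w\|^2/2)$ for every $w$;*

*(c) $Ea'(\eta_\alpha)\le C\lambda_\alpha$ and $|Eb_v|\le C(t_v+\sum_{\alpha\ni v}\lambda_\alpha)$.*

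*The bounds in (c) also hold with expectations replaced by values at the mode.*

*Proof.* The density is that of $b^*$ times a decreasing function, so (a) is Harris's inequality for product measures.

The Brascamp–Lieb (1976) inequality states that $\operatorname{Var}(w^\top b)\le E(w^\top H^{-1}w)$, where $H$ is the negative Hessian of the log density. Here $H\succeq\bar\sigma^{-2}I$. Applying this to every exponential tilt bounds the second derivative of the cumulant generating function, and gives (b).

Integration by parts gives
$$
\sum_{\alpha\ni v}Ea'(\eta_\alpha)=t_v-Eb_v/\sigma_v^2. \tag{S6}
$$
If some $v\in\alpha$ has $Eb_v\ge-o_\alpha^+$, then (S6) bounds $Ea'(\eta_\alpha)$ by $C\lambda_\alpha$. Otherwise $E\eta_\alpha\le0$, and then $a'(\eta)\le e^\eta$ together with (b) gives $Ea'(\eta_\alpha)\le C$. The bound on $Eb_v$ follows from (S6). The mode satisfies (S6) without expectations, so the same argument applies to it. ∎

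## S2 Proofs for Arbitrary Designs

Put $z_v=b_v$ for rows and $z_v=-b_v$ for columns, and add a reference variable $z_0=0$. Then $\eta_j=o_j+z_{r(j)}-z_{c(j)}$. Every factor of $e^Q$ is thus a member of $\mathcal H$ evaluated at a difference of two $z$ variables.

We also need the integral with a lowered intercept,
$$
Z(s)=\int\prod_v\nu_v(b_v)\prod_j\exp\{-a(\eta_j-s)\}\,db, \tag{S7}
$$
where $\nu_v(x)=\exp\{t_vx-x^2/(2\sigma_v^2)\}$. To see that $Z\in\mathcal H$, use instead $z_v=b_v-s$ for rows, and introduce the variable $z_*=-s$. Row factors now depend on $z_v-z_*$, column factors on $z_0-z_v$, and observation factors on $z_{r(j)}-z_{c(j)}$. Lemma 1 applies. The argument remains valid if each $\nu_v$ is multiplied by a bounded member of $\mathcal H$.

### S2.1 Proof of Theorem 1

Apart from constants, the posterior density in (a) is $\nu_v(x)F(x)$, and the likelihood in (b) is $\exp(x\sum_jy_j)F(x)$. In both cases
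$$
F(x)=E\exp\Big\{-\sum_{j=1}^na(x+\zeta_j)\Big\}.
$$
In (a), $n=n_v$, and each $\zeta_j$ is an offset plus the effect of a neighbouring level. The expectation is under the posterior with the observations at $v$ removed, tilted so that the factors $\nu_u$ are retained. In (b), $n=N$, $\zeta_j=\eta_j$, and $b$ is distributed as $b^*$.

We have $F\in\mathcal H$, by Lemma 1 in (a) and because $F(x)\propto Z(-x)$ in (b). Also $F(-\infty)=1$. So $V=-\log F$ has the form (S2).

For Bernoulli responses, $e^{nx}F(x)$ increases to $E\exp(-\sum_j\zeta_j)$, which is finite. Hence $V(x)/x\to n$ as $x\to\infty$. By (S2), $V'(x)$ tends to infinity if $c_1>0$, and to $U(\mathbb R)$ otherwise. Thus $c_1=0$ and $U(\mathbb R)=n$.

For Poisson responses, $e^{-x}V(x)$ tends to the essential infimum of $\sum_je^{\zeta_j}$, which is zero. Again $c_1=0$.

Finally, moving $\gamma$ into the means of the row effects writes $L_\gamma$ as the integral of a bounded function against a shifted normal density. So $L_\gamma$ is entire. On the strip it equals the exponential of a holomorphic function, and therefore has no zeros there. ∎

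### S2.2 Proof of Theorem 2

Each $\xi$ is a difference $z_k-z_l$ of two variables, possibly including $z_0$. Subtracting $z_l$ from all variables is a linear change of variables with unit Jacobian that makes $l$ the reference. By Lemma 1, the posterior density $e^{-V}$ of $\xi$ lies in $\mathcal H$.

Let $x_0$ be its mode. Put $h=V''(x_0)^{-1/2}$ and $W(z)=V(x_0+hz)-V(x_0)$. By (S3),
$$
e^{-h|z|}\le W''(z)\le e^{h|z|},\qquad|W'''(z)|\le he^{h|z|},\qquad|W''''(z)|\le h^2e^{h|z|}.
$$
Suppose $h\le1/4$. Then both $W(z)$ and $z^2/2$ are at least $|z|-1$. With $\gamma=W'''(0)=O(h)$, Taylor's theorem gives
$$
e^{-W(z)}=e^{-z^2/2}(1-\gamma z^3/6)+O\{h^2(1+z^6)e^{-|z|/2}\}.
$$
All constants are absolute. It follows that $(\xi-x_0)/h$ has mean $\mu=O(h)$ and standard deviation $\varsigma=1+O(h^2)$. Its density is within $O(h^2)$ of $\Phi'(z)(1-\gamma z^3/6)$ in $L^1$. For $h$ below an absolute constant $h_0$ we have $\tau=h\varsigma\ge h/2$, and (a) follows.

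For (b), integrate the approximating density over $[\mu-z\varsigma,\mu+z\varsigma]$. The normal part is even in $\mu$, and equals $2\Phi(z)-1+O(\mu^2+|\varsigma-1|)$ uniformly in $z$. The odd part vanishes when $\mu=0$, and is $O(|\gamma\mu|)$. Both errors are $O(h^2)$.

If $h>h_0$, then $V''\le e/h_0^2$ on $[x_0-1,x_0+1]$. The density is within a constant factor of its maximum on that interval, so the maximum is bounded by an absolute constant. Thus $\tau\ge c$, and both claims hold after enlarging $C$. ∎

### S2.3 Proof of Corollary 1

Choose one observation joining $v$ to each of its $n$ neighbours $u$, and let $w_u$ be the value of $a''(\eta)$ for that observation. Let $H=-\nabla^2Q$. For any vector $x$, we have $x_v=n^{-1}\sum_u\{(x_v+x_u)-x_u\}$. The Cauchy–Schwarz inequality gives
$$
x_v^2\le n^{-2}\sum_u(w_u^{-1}+\sigma_u^2)\;x^\top Hx .
$$
Hence $(H^{-1})_{vv}\le n^{-2}\sum_u(w_u^{-1}+\sigma_u^2)$. Apply the Brascamp–Lieb inequality and average over $y$. Since $1/a''(\eta)\le2+e^\eta+e^{-\eta}$ has bounded mean under the model, $E\tau^2\le C/n$. The other claims follow by averaging Theorem 2 over $y$. ∎

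### S2.4 Proof of Proposition 1

In the $z$ variables the log posterior is a sum of concave functions of single coordinates and of differences. The posterior is therefore multivariate totally positive of order two, and increasing functions have nonnegative covariances (Karlin and Rinott, 1980).

Let $h=1\{z_v>x\}$, and let $p_v$ be the posterior density of $z_v$. The conditional likelihood is unchanged when a constant is added to every $z_u$. Integration by parts in that direction gives
$$
\sum_u\operatorname{Cov}(h,z_u)/\sigma_u^2=p_v(x).
$$
Theorem 1 gives $-(\log p_v)''\le\sigma_v^{-2}+n_v/4$, so $p_v\le C(1+n_v)^{1/2}$.

If $\Psi$ is $M$-Lipschitz in each coordinate, then $M\sum_uz_u\pm\Psi$ are increasing. As in Newman (1980), it follows that
$$
|\operatorname{Cov}(h,\Psi)|\le M\sum_u\operatorname{Cov}(h,z_u)\le CM(1+n_v)^{1/2}.
$$

The derivative of $E(h\mid y)$ along a unit direction in $\Theta$ is the covariance of $h$ with the complete-data score. The part of this score for $\beta$ is $Cn_U$-Lipschitz in each coordinate. Up to a constant, the rest is a sum of bounded multiples of the $b_u^2$.

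By (S6), $|Eb_u|\le Cn_U$. By Lemma 2(b), we can choose $B=C\{n_U+(\log m)^{1/2}\}$ so that $E(|b_u|-B)_+^2\le C/m$ for all $u$. The function $b_u^2-(|b_u|-B)_+^2$ is $2B$-Lipschitz, and the remainders contribute at most $C$ to the covariance. The derivative is thus at most $CB(1+n_v)^{1/2}$ in absolute value. Integrating from $\theta$ to $\theta'$ completes the proof. ∎

## S3 Proofs for Sparse Designs

### S3.1 Integrals of Logarithmic Dimension

For an integrand (S5), put $I=\int G$ and $W=\sum_v\log(3+t_v)+\sum_\alpha\log\lambda_\alpha$. Note that $W$ is at least the dimension $k$ plus the number of terms.

**Lemma 3.** *For $\delta\in(0,1)$, the integral $I$ can be computed deterministically with relative error $\delta$ in $(e^W/\delta)^C$ operations.*

*Proof.* *Step 1: Fourier decay.* For $|y|\le1$ we have $\cos y\ge e^{-y^2}$. For both response types this implies
$$
\operatorname{Re}a(\eta+iy)\ge a(\eta-y^2).
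$$
Put $r_v=\frac12\min_{\alpha\ni v}\lambda_\alpha^{-1/2}$, with $r_v=1/2$ if there is no such term. Suppose $|y_v|\le r_v$ for every $v$. Then $|G(b+iy)|\le e^{Ck}G_1(b)$, where $G_x$ denotes $G$ with each offset $o_\alpha$ lowered by $x/\lambda_\alpha$. By Lemma 2(c),
$$
\frac d{dx}\log\int G_x=\sum_\alpha\frac{c_\alpha}{\lambda_\alpha}E_xa'(\eta_\alpha)\le CW\qquad(0\le x\le1).
$$
Shifting contours in $\hat G(h)=\int G(b)e^{-2\pi ih^\top b}db$ now gives
$$
|\hat G(h)|\le e^{CW}I\exp\Big(-2\pi\sum_vr_v|h_v|\Big),\qquad h\in\mathbb R^k .
$$
Since $\prod_vr_v^{-1}\le e^{CW}$, for every positive integer $P$ we obtain
$$
\sum_{h\in\mathbb Z^k}|\hat G(h)|\le e^{CW}I,\qquad\sum_{h\in P\mathbb Z^k\setminus\{0\}}|\hat G(h)|\le\frac{e^{CW}I}{P},\qquad\sup G\le e^{CW}I. \tag{S8}
$$
The last bound follows from Fourier inversion.

*Step 2: the rule.* We use Korobov's point sets (see Dick, 2014). For a prime $P$ and $0\le g,l<P$, let $\xi_{gl}=(g/P)(1,l,\dots,l^{k-1})$ modulo one. Define
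$$
I_P=P^{-2}\sum_{g,l}\sum_{n\in\mathbb Z^k}G(n+\xi_{gl}).
$$
By Poisson summation, $I_P=\sum_h\hat G(h)\pi(h)$. Here $\pi(h)$ is the proportion of $l$ for which $\sum_vh_vl^{v-1}\equiv0\pmod P$. Unless $h\in P\mathbb Z^k$, this polynomial has fewer than $k$ roots, so $\pi(h)\le k/P$. By (S8), $|I_P-I|\le e^{CW}I/P$. Choose $P$ of order $e^{CW}/\delta$.

*Step 3: truncation.* Lemma 2 places the mode $\hat b$ in a known box of side $e^{CW}$. The function $-\log G$ is strongly convex, so the ellipsoid method finds $\tilde b$ with $\|\tilde b-\hat b\|\le1$ in $e^{CW}$ operations. Moreover,
$$
G(b)\le e^{CW}I\exp\{-\|b-\hat b\|^2/(2\bar\sigma^2)\}.
$$
Discard all nodes farther than $\varrho$ from $\tilde b$, where $\varrho^2=C\{W+\log(1/\delta)\}$. For $C$ large enough, this changes $I_P$ by at most $\delta I/2$. For each $(g,l)$, the number of nodes kept is at most
$$
e^{\varrho^2}\sum_ne^{-\|n+\xi_{gl}-\tilde b\|^2}\le C^ke^{\varrho^2}.
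$$
They can be listed one coordinate at a time within the stated cost. ∎

### S3.2 The Likelihood with a Lowered Intercept

For Corollary 2 we need a slight extension of (S7). Allow some observations to involve only one level $v$, with an unrestricted offset. Each contributes a factor $\exp\{-a(o_j+b_v)\}$ to $\nu_v$, is counted in $n_v$ and $t_v$, and is not shifted by $s$. Let $K=\sum\log(3+o_j^+)$, summed over these observations.

The other observations are called *edges*, and have offsets bounded above by a constant. We assume (C2), and that the variances are bounded above and below. As noted in Section S2, we still have $Z\in\mathcal H$.

**Lemma 4.** *There is a constant $s_0\ge0$ such that, for every $s\ge s_0$, $\log Z(s)$ can be computed deterministically to within $\varepsilon$ in $(me^K/\varepsilon)^C$ operations.*

The proof combines a polymer expansion (cf. Helmuth et al., 2020), a truncated recursion (cf. Weitz, 2006), and the grouping of heavily loaded vertices into blocks (cf. Dyer et al., 2006).

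*Proof.* *Step 1: blocks.* Put $D=4\Delta$. Call a level *heavy* if $\omega_v>D$ and *light* otherwise. A light level has $n_v\le D$ and $t_v\le e^D$. An edge is *weak* if both its ends are light, and *strong* otherwise. The *blocks* are the connected components formed by the strong edges, including singletons. We regard weak edges as joining blocks, possibly as loops.

Let $\Gamma$ be a set of $g\ge0$ weak edges that is connected to a block $B$ in this graph of blocks. Let $S$ be the union of $B$ and the blocks that $\Gamma$ touches. We claim that
$$
|S|+\omega(S)\le C(g+\log m). \tag{S9}
$$
Suppose $S$ contains $h$ heavy levels. Every strong edge has a heavy end, so the heavy levels of each block can be connected using at most one light level per heavy level. Add the ends of the edges in $\Gamma$, and add $B$ if it is a singleton. This gives a connected set $S'\subseteq S$ that contains all the heavy levels and has $|S'|\le2h+2g+1$. By (C2),
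$$
4\Delta h\le\omega(S')\le\Delta(2h+2g+1+\log m),
$$
so $h\le C(g+\log m)$. Each level of $S\setminus S'$ is adjacent to a heavy level of $S'$. Hence $|S|\le|S'|+\omega(S')$, and applying (C2) to $S$ proves (S9).

The set $\Gamma$ can be encoded by exploring outwards from $B$ and recording whether each weak edge encountered belongs to $\Gamma$. This takes at most $\omega(S)$ binary decisions. For given $B$ and $g$, there are therefore at most $m^CC^g$ such sets, and they can be listed at a cost of the same form. These constants do not depend on $s$.

*Step 2: positive weights.* For a weak edge $j$ with ends $u$ and $v$, put $\phi_j(x)=\exp\{-a(o_j-s+2x)/2\}$. Write
$$
\exp\{-a(\eta_j-s)\}=\phi_j(b_u)\phi_j(b_v)e^{d_j}.
$$
Convexity of $a$ and the bounds $0\le a(\eta)\le e^\eta$ give
$$
0\le d_j\le\bar d_j:=\tfrac12e^{o_j-s}(e^{2b_u}+e^{2b_v}).
$$
For each block $B$, multiply together the factors $\nu_v$, $\phi_j$ and strong edge factors that belong to its levels. Let $Z_B$ be the integral of this product. Let $E_0$ denote expectation when the blocks are independent and have the corresponding normalized densities.

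For a set $H$ of weak edges, define
$$
w(H)=E_0\prod_{j\in H}(e^{d_j}-1)\ge0,\qquad J(H)=E_0\prod_{j\in H}e^{d_j}.
$$
The weight $w$ factorizes over sets of edges that touch disjoint collections of blocks. For a collection $\mathcal U$ of blocks, let $\Xi(\mathcal U)=\sum_Hw(H)$, summed over sets of weak edges with both ends in $\mathcal U$. Expanding the product over weak edges gives
$$
Z(s)=\Xi(\text{all blocks})\prod_BZ_B .
$$

Let $E_H$ be $E_0$ tilted by $\prod_{j\in H}e^{d_j}$. Its density has the form (S5), so Lemma 2(a) applies. For a light level and $0\le k\le D$, we have $E\exp(2kb_v^*)\le\exp\{2k\bar\sigma^2(e^D+D)\}$. Consequently
$$
E_H\prod_{j\in T}\bar d_j\le p^{|T|}\quad\text{for all }T\subseteq H,\qquad p=Ce^{-s}.
$$
Jensen's inequality gives $J(H)^{-1}=E_H\exp(-\sum_{j\in H}d_j)\ge e^{-p|H|}$. Thus
$$
w(H)=J(H)\,E_H\prod_{j\in H}(1-e^{-d_j})\le(pe^p)^{|H|}. \tag{S10}
$$

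*Step 3: a recursion.* For $\mathcal X\subseteq\mathcal U$, put $\rho(\mathcal U,\mathcal X)=\Xi(\mathcal U\setminus\mathcal X)/\Xi(\mathcal U)\in(0,1]$. Call a nonempty set $H$ of weak edges within $\mathcal U$ *admissible* for $(\mathcal U,\mathcal X)$ if each of its components meets $\mathcal X$. Let $\mathcal X_H$ be the blocks outside $\mathcal X$ that $H$ touches. Separating the components that meet $\mathcal X$ in the sum defining $\Xi(\mathcal U)$ gives
$$
\rho(\mathcal U,\mathcal X)=\Big\{1+\sum_{H\text{ admissible}}w(H)\,\rho(\mathcal U\setminus\mathcal X,\mathcal X_H)\Big\}^{-1}. \tag{S11}
$$

Iterating from $\mathcal X_0=\{B\}$ produces *chains* $(H_1,\dots,H_r)$ and disjoint collections $\mathcal X_0,\dots,\mathcal X_r$. Each $H_i$ lies within $\mathcal X_{i-1}\cup\mathcal X_i$. The *size* of a chain is $n=\sum_i|H_i|$.

The sets $H_i$ with odd $i$ touch disjoint collections of blocks, as do those with even $i$. A chain is therefore determined by the two unions $\bigcup_{i\text{ odd}}H_i$ and $\bigcup_{i\text{ even}}H_i$. Indeed, $H_i$ consists of the components of the appropriate union that meet $\mathcal X_{i-1}$.

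The union $\Gamma$ of all the $H_i$ is connected to $B$ and has at most $n$ edges. Each of its edges lies in the odd union, the even union, or both. By Step 1, the number of chains of size $n$ is at most $m^{C_1}C_1^n$, for a constant $C_1\ge1$ that does not depend on $s$.

Put $q=1/(2C_1)$, and choose $s_0\ge0$ so that $pe^p\le q$ whenever $s\ge s_0$. By (S10) and (S11),
$$
\rho(\mathcal U,\{B\})\ge(1+m^{C_1})^{-1}. \tag{S12}
$$

*Step 4: truncation.* Suppose we have approximations $\hat w(H)\ge0$ with $|\hat w(H)-w(H)|\le\delta q^{|H|}$. For an integer $R\ge0$, define recursively
$$
\hat\rho_R(\mathcal U,\mathcal X)=\Big\{1+\sum_{H\text{ admissible},\ |H|\le R}\hat w(H)\,\hat\rho_{R-|H|}(\mathcal U\setminus\mathcal X,\mathcal X_H)\Big\}^{-1}.
$$
The map $x\mapsto(1+x)^{-1}$ is 1-Lipschitz on $[0,\infty)$. Hence the error $\epsilon_R=|\hat\rho_R-\rho|$ satisfies
$$
\epsilon_R(\mathcal U,\mathcal X)\le\sum_{|H|>R}q^{|H|}+\sum_{|H|\le R}q^{|H|}\big\{\delta+\epsilon_{R-|H|}(\mathcal U\setminus\mathcal X,\mathcal X_H)\big\},
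$$
where both sums are over admissible $H$. When this is iterated, each chain appears at most once. A chain of size $n$ has weight $q^n$ if $n>R$, and weight $\delta q^n$ otherwise. Therefore
$$
\epsilon_R(\mathcal U,\{B\})\le m^{C_1}(2^{-R}+\delta).
$$
Take $R=\lceil C\log(m/\varepsilon)\rceil$ and $\delta=(\varepsilon/m)^C$. By (S12), we obtain $\log\rho(\mathcal U,\{B\})$ to within $\varepsilon/(2m)$. The recursion visits one node for each chain of size at most $R$, which is $(m/\varepsilon)^C$ nodes in all.

*Step 5: the weights.* We have $w(H)=\sum_{T\subseteq H}(-1)^{|H\setminus T|}J(T)$, with $J(T)\le e^{p|T|}$. Each $J(T)$ is a ratio of two integrals of the form (S5), taken over the union $S$ of the blocks that $H$ touches. In these integrals, level $v$ appears in exactly $n_v$ terms. Hence (S9), applied to the chain containing $H$, gives
$$
W\le C\{|S|+\omega(S)\}+K\le C(R+\log m)+K .
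$$
Lemma 3 with relative error $\delta(q/C)^R$ supplies the required $\hat w(H)$, after negative values are replaced by zero. The cost is $(me^K/\varepsilon)^C$. The same lemma gives each $\log Z_B$ to within $\varepsilon/(2m)$.

Finally, order the blocks as $B_1,B_2,\dots$. The identity
$$
\log Z(s)=\sum_i\Big[\log Z_{B_i}-\log\rho\big(\{B_i,B_{i+1},\dots\},\{B_i\}\big)\Big]
$$
completes the proof. ∎

### S3.3 Proof of Theorem 3

We show that $f(0)$, where $f=\log Z$, can be computed to within $\varepsilon$ in $(me^K/\varepsilon)^C$ operations in the setting of Lemma 4. The theorem is the case $K=0$.

Applying (C2) to single levels shows that $N$ and all the $t_v$ are at most $m^C$. For real $s$ in any fixed bounded interval, Lemma 2(c) therefore gives
$$
0\le f'(s)=\sum_{\text{edges }j}Ea'(\eta_j-s)\le m^C .
$$
Since $Z\in\mathcal H$, the bounds (S3) apply to $-f$. The first of them gives $|f''(s)|\le e\,|f'(s+1)-f'(s)|\le m^C$. The last then shows that $|f(s)-f(s_0+1)|\le m^C$ on every fixed compact subset of the strip $|\operatorname{Im}s|<\pi$.

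The map $\zeta=\tanh\{(s-s_0-1)/4\}$ sends this strip conformally onto the unit disc. Regard $f$ as a function of $\zeta$, and let $\zeta_*$ be the image of $s=0$. Choose constants $r\in(|\zeta_*|,1)$ and $0<t<\min\{r,\tanh(1/4)\}$ such that
$$
\vartheta=\frac{|\zeta_*|+t}{r-t}<1 .
$$
Interpolate $f$ by a polynomial at $M+1$ equally spaced points of $[-t,t]$. Interpolation reproduces constants, so Hermite's contour formula on $|\zeta|=r$ bounds the error at $\zeta_*$ by $m^C\vartheta^M$. The absolute values of the Lagrange coefficients at $\zeta_*$ sum to at most
$$
\sum_{i=0}^M\frac{2^M}{i!\,(M-i)!\,(2t/M)^M}\le(2e/t)^M .
$$
Take $M=\lceil C\log(m/\varepsilon)\rceil$, so that the interpolation error is at most $\varepsilon/2$. Every node corresponds to a real $s\ge s_0$. Lemma 4 evaluates $f$ at each node with error at most $(\varepsilon/2)(2e/t)^{-M}$, which is at least $(\varepsilon/m)^C$. The total error is at most $\varepsilon$, and the total cost is as claimed. ∎

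### S3.4 Proof of Corollary 2

The score for $\beta$ is $\sum_jx_j\{y_j-Ea'(\eta_j)\}$. The score for each variance is $\sum_v(Eb_v^2-\sigma_v^2)/(2\sigma_v^4)$, summed over the levels of the corresponding factor. All expectations are under the posterior. By Lemma 2, these scores are bounded by $m^C$ on $\Theta$. The dimension of $\Theta$ is fixed, so applying Theorem 3 on a grid of mesh $\varepsilon m^{-C}$ proves (a).

For (b), Lemma 2 shows that all but $\varepsilon/4$ of the posterior mass of $b_v$ lies in the interval
$$
-(m/\varepsilon)^C\le x\le C\{t_v+\log(3/\varepsilon)\}.
$$
Fix $b_v=x$ in this interval and remove level $v$. Its $n_v$ observations become single-level observations with offsets $o_j+x$. The remaining integral is of the type treated in Section S3.2, with
$$
e^K\le\{C(1+t_v)\log(3/\varepsilon)\}^{n_v}.
$$
Now $\{\log(3/\varepsilon)\}^{n_v}\le3\,n_v!/\varepsilon$. Each of $C^{n_v}$, $(1+t_v)^{n_v}$ and $n_v!$ is at most $e^{C\omega_v}\le m^C$. Thus $e^K\le(m/\varepsilon)^C$, and Section S3.3 gives the posterior density at $x$ with relative error $c\varepsilon$ at polynomial cost.

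The derivative of the log density is $t_v-x/\sigma_v^2-\sum_jE\{a'(\eta_j)\mid b_v=x,y\}$, summed over the observations at $v$. By Lemma 2(c), it is bounded by $(m/\varepsilon)^C$ on the interval. Riemann sums on a grid of mesh $(\varepsilon/m)^C$ therefore give the distribution function to within $\varepsilon$. ∎

### S3.5 Proof of Proposition 2

It suffices to show that, for every $k\ge1$,
$$
E\sum_{S\text{ connected},\ |S|=k}e^{c\,\omega(S)}\le mC^k. \tag{S13}
$$
Markov's inequality then bounds the probability that (C2) fails by $\sum_kmC^ke^{-c\Delta(k+\log m)}$. This is at most $m^{-1}$ for a large constant $\Delta$.

*Case (a).* We have $\omega_v\le\psi(n_v)$, where $\psi(n)=n\log(3+2n)$. This function satisfies $\psi(x+y)\le4\psi(x)+4\psi(y)$.

Fix a tree on $k\ge2$ levels, with degrees $d_v$, and condition on the presence of its edges. Then $n_v=d_v+B_v$, where $P(B_v=i)\le d^i/i!$, so that $Ee^{\psi(B_v)/2}\le C$. The $B_v$ are independent across rows, and also across columns. By the Cauchy–Schwarz inequality, the conditional mean of $e^{\omega(S)/16}$ is at most $C^k\prod_ve^{\psi(d_v)/4}$.

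There are $(k-2)!/\prod_v(d_v-1)!$ labelled trees with the given degrees, and $\sum_{i\ge1}e^{\psi(i)/4}/(i-1)!$ is finite. With $c=1/16$, the left side of (S13) is thus at most
$$
\binom mk(d/m)^{k-1}(k-2)!\,C^k\le mC^k .
$$
The case $k=1$ follows directly from the bound on $B_v$.

*Case (b).* Take $c=1/n_U$. Then $e^{c\,\omega(S)}\le C^k\prod_j(1+y_j)^2$, where the product runs over the at most $kn_U$ observations that touch $S$. Its conditional mean given $b$ is at most $C^k\prod_j(1+e^{2\eta_j})$.

Expanding this product gives at most $C^k$ terms. The mean of each is a normal moment generating function with bounded coefficients on at most $Ck$ coordinates, and so is at most $C^k$. A graph of maximum degree $n_U$ has at most $m(en_U)^k$ connected sets of size $k$. This proves (S13). ∎
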